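# On complete families of curves with a given pro-$p$ fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a complete family of curves of genus $g$ in characteristic $p>0$, whose $p$-rank is constant and at least $2$, maps onto a fixed curve with the same pro-$p$ fundamental group. In particular, the family is isotrivial if its $p$-rank exceeds $g/2$. This was known for $p$-rank $g$ and $g-1$.

## 0. Introduction.

Let $k$ be an algebraically closed field of characteristic $p>0$. The fundamental group of a smooth projective $k$-curve of genus $g\ge 2$ depends on the moduli of the curve. Saïdi proved that it varies in every non-isotrivial complete family ([Sa], Theorem 6.5). Completeness was later removed by Saïdi and Tamagawa [Sa-Ta], using Tamagawa's specialization theorem [Ta]. These proofs, like that of Tsuzuki's isotriviality criterion [Ts], pass to auxiliary covers of degree prime to $p$. They do not say whether the $p$-rank of the given family varies.

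The $p$-rank $r$ of a curve $X$ is the rank of the maximal pro-$p$ quotient $\pi_1^p(X)$ of its fundamental group, which is a free pro-$p$ group. For this quotient one has the following result (cf. [Sz], [Mo], [Oo]).

**Theorem (Raynaud, Szpiro, Moret-Bailly; Oort):** *A complete family of curves of genus $g$, with constant $p$-rank equal to $g$ or to $g-1$, is isotrivial.*

This is really a theorem on polarized abelian varieties, and as such it is optimal. Indeed, Moret-Bailly's pencil of supersingular abelian surfaces [Mo-1], multiplied by a fixed ordinary abelian variety, has constant $p$-rank $g-2$. At the other extreme, there are non-isotrivial complete families of smooth curves of $p$-rank $0$ (cf. [Sa], 5). Saïdi asked what happens in between.

**Question ([Sa], 5.7).** What is the largest integer $\tilde r(g)$ such that $\mathcal M_g\otimes k$ contains a complete curve along which the $p$-rank is constant and equal to $\tilde r(g)$?

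Our main result says that a non-abelian pro-$p$ fundamental group can be constant for only one reason: it comes from a fixed curve.

**Theorem (6.1).** *Let $S$ be a complete irreducible $k$-variety, and let $\mathcal X\to S$ be a stable curve of genus $g$, whose geometric generic fibre $X/\bar K$ is smooth. Assume that all fibres have the same $p$-rank $r\ge 2$. Then there exist a smooth projective curve $C$ over $k$, and a finite separable morphism $X\to C_{\bar K}$, which induces an isomorphism $\pi_1^p(X)\simeq\pi_1^p(C)$.*

**Corollary (6.3).** *A complete, generically smooth family of stable curves of genus $g$, with constant $p$-rank $r>g/2$, is isotrivial. In particular, $\tilde r(g)\le g/2$.*

There is no restriction on $p$, and the Newton polygon may vary in the family. We also show that $\tilde r(3)=1$ for every $p$, and that for odd $p$ the bound $g/2$ for stable families cannot be replaced by $g/4$. We do not determine $\tilde r(g)$ for $g\ge 4$. In particular, we do not know whether a non-isotrivial family as in the theorem can have all its fibres smooth.

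The proof studies the image $\Gamma\subset\mathbb P^{r-1}$ of a curve under its logarithmic differentials, and has three ingredients. First, constancy of the $p$-rank makes the $p$-power torsion of the Jacobian separable. This is an application of the finiteness argument of Tate and Zarhin [Za]; see [Pa] for its use with $p$-divisible subgroups, and [Ro] for a study of separable torsion. The logarithmic differentials therefore lift to the total space. Secondly, the Cartier operator of the total space shows that the wedge product of two lifts is again a combination of logarithmic differentials. A form of Green's $K_{p,1}$ theorem [Gr] then forces suitable lifts to be proportional. Thirdly, this proportionality lets us descend $\Gamma$ along Frobenius, and the descent can be repeated indefinitely if singular models are allowed.

Over $\mathbb C$, wedge products of lifted differentials are the adjoint forms of Collino and Pirola [Co-Pi]. Pirola and Torelli [Pi-To] obtain finite monodromy, by a Castelnuovo–de Franchis argument, when these forms are assumed to be trivial. Here their triviality is proved.

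Section 1 reviews the $p$-rank and logarithmic differentials. Section 2 treats the torsion points, section 3 the lemma on projective curves, and section 4 the descent. Section 5 contains the examples, and section 6 the proof of the main result.

## 1. The $p$-rank and logarithmic differentials.

In this section $\bar K$ is any algebraically closed field containing $k$. Unless stated otherwise, curves are smooth, projective and connected. A *$p$-cover* is a connected étale Galois cover whose group is a finite $p$-group.

Let $Z$ be a stable curve over $\bar K$. Its $p$-rank is $r_Z=\dim H^1(Z,\mathbb F_p)$. This is also the dimension of the semisimple part of $H^1(Z,\mathcal O_Z)$ under Frobenius, and the dimension of $\operatorname{Hom}(\mu_p,\operatorname{Pic}^0Z)$. Since $H^2(Z,\mathbb F_p)=0$, the group $\pi_1^p(Z)$ is free of rank $r_Z$. For a $p$-cover $Z'\to Z$ of degree $d$, Schreier's formula gives
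$$r_{Z'}-1=d\,(r_Z-1).\tag{1}$$
In a family of stable curves, the specialization homomorphisms are surjective ([SGA-1], X). Hence the $p$-rank can only drop under specialization, and it stays the same exactly when specialization is an isomorphism on $\pi_1^p$.

**1.1. Lemma:** *Let $\mathcal X\to S$ be a stable curve with constant $p$-rank over a $k$-curve $S$, with smooth geometric generic fibre $X$. Let $Y\to X$ be a $p$-cover. Then the stable model of $Y$, over a suitable finite cover of $S$, has constant $p$-rank. It is smooth if $\mathcal X\to S$ is smooth.*

**Proof.** At a closed point of the base, specialization is an isomorphism on $\pi_1^p$. So, over a finite extension of the complete local ring, $Y$ is the generic fibre of an étale Galois cover of $\mathcal X$ with connected special fibre. This cover is the stable model of $Y$. Now apply (1) to both fibres. ∎

Let $Y$ be a curve over $\bar K$ of $p$-rank $r\ge2$, with Jacobian $J$, and let $c$ be the Cartier operator on its rational differentials. The regular differentials fixed by $c$ are called *logarithmic*. We recall two facts from [Se].

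- Sending a divisor $D$ with $pD=\operatorname{div}f$ to $df/f$ identifies $J[p](\bar K)$ with the $\mathbb F_p$-space of logarithmic differentials.
- Their $\bar K$-span $L_Y$ has dimension $r$, and equals $c^n(H^0(Y,\Omega^1_Y))$ for large $n$.

Choose an $\mathbb F_p$-basis $\omega_1,\dots,\omega_r$ of the logarithmic differentials, and put $u_i=\omega_i/\omega_1$. We denote by
$$\Gamma_Y\subset\mathbb P^{r-1}_{\bar K}$$
the image of $Y$ under $(\omega_1:\dots:\omega_r)$. It is an integral non-degenerate curve, well defined up to $GL_r(\mathbb F_p)$. The field $R_Y=k(u_2,\dots,u_r)$ does not depend on the basis. If $\Gamma_Y$ is defined over $k$, then $R_Y$ has transcendence degree $1$ over $k$.

**1.2. Lemma:** *(i) We have $du_2\neq0$.*

*(ii) Let $Y\to X$ be a $p$-cover with group $G$, where $r_X\ge2$. Then $G$ acts faithfully on $R_Y$. If $G$ has an element of order $p^2$, then $r_Y\ge 3$ and $\deg\Gamma_Y\ge r_Y$.*

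**Proof.** (i) If $u_2=v^p$, then $v^p\omega_1=c(v^p\omega_1)=v\omega_1$. So $u_2\in\mathbb F_p$, which is absurd.

(ii) Suppose that $\sigma\in G$ has order $p$ and fixes all the $u_i$. Then $\sigma$ acts on $L_Y$ as multiplication by the function $h=\sigma(\omega_1)/\omega_1$. As $L_Y$ is finite dimensional, $h$ is constant. Then $h^p=1$, so $h=1$. Thus all the $\omega_i$ descend to $Y/\langle\sigma\rangle$, which contradicts (1).

It follows that $G$ acts faithfully on the function field of $\Gamma_Y$. The group $PGL_2(\bar K)$ has no element of order $p^2$. So if $G$ has one, $\Gamma_Y$ is not rational. In particular it is not a rational normal curve, and the two inequalities follow. ∎

## 2. Torsion points of abelian varieties with constant $p$-rank.

The $p$-rank of a semi-abelian variety $A$ over an algebraically closed field is $\dim\operatorname{Hom}(\mu_p,A)$. Completeness of the base enters our argument through the following statement.

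**2.1. Proposition:** *Let $S$ be a smooth projective $k$-curve with function field $K$. Let $A\to S$ be a semi-abelian scheme with constant $p$-rank, whose generic fibre is a principally polarized abelian variety. Then every point of $A(\bar K)$ of $p$-power order is rational over the separable closure of $K$.*

**Proof.** We first reduce to a finite ground field. An inseparable point of order $p^j$ gives a smooth locally closed curve $Z\subset A[p^j]$, such that $Z\to S$ is quasi-finite with zero differential. Spread out $S$, $A$, $Z$ and the polarization over a finitely generated subring of $k$. The locus where the $p$-rank drops is closed, and $S$ is proper, so we may assume that this locus is empty. A general closed fibre is then a counterexample over a finite field.

So let the ground field be finite. After a separable extension of $K$, we may assume that $A_K$ has a symplectic level $l$ structure, for some $l\ge3$ prime to $p$. Let $g$ be the relative dimension and $r$ the $p$-rank.

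The formal group of every fibre has height $2g-r$. For $N$ large, the intersection of $A[p^n]$ with the kernel of the $N$-th iterate of Frobenius is therefore finite over $S$ with fibres of constant order, hence flat. These subgroups form a connected $p$-divisible group $G$ over $S$, of height $2g-r$. Its Cartier dual has constant étale rank $r$. By [Me], II, 4.9, $G$ contains a multiplicative $p$-divisible subgroup $T$ of height $r$.

Let $H_n\subset G$ be the inverse image of $T[p^n]$ under multiplication by $p^n$. Thus $H_n=T[p^{2n}]+G[p^n]$, and $H_n$ is finite flat of order $p^{2ng}$. Put $A_n=A/H_n$. The Weil pairing on $A_K[p^{2n}]$ is trivial on $T[p^{2n}]\times G[p^{2n}]$, because the dual of $T[p^{2n}]$ is étale. It is also trivial on $G[p^n]\times G[p^n]$. So $H_{n,K}$ is maximal isotropic, and $A_{n,K}$ is principally polarized ([Mu], 23). It inherits a symplectic level $l$ structure, after rescaling by $p^{-n}$.

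The formal group of $A_n$ is $G/H_n\simeq G/T[p^n]$. This is an extension of $G/T$ by $T/T[p^n]\simeq T$. Hence
$$\det\operatorname{Lie}A_n\simeq\det\operatorname{Lie}A .$$
Each $A_n$ defines a morphism from $S$ to the minimal compactification of the moduli scheme of level $l$. The ample Hodge bundle pulls back to $(\det\operatorname{Lie}A_n)^{-1}$ ([Fa-Ch], V, 2.3 and 2.5). Over a finite field there are only finitely many morphisms of a given degree. Therefore $A_{n,K}\simeq A_{m,K}$ for some $n<m$.

Let $u$ be the endomorphism $A_{n,K}\to A_{m,K}\simeq A_{n,K}$. Its kernel $H_m/H_n$ is infinitesimal and contains $(G/H_n)[p]$. So $u$ is divisible by $p$ on $G/H_n$, and $u^j$ kills the identity component of $A_{n,K}[p^j]$. Thus the endomorphism $u^j$ of $A_{n,K}[p^j]$ factors through an étale group scheme. Since it is bijective on $\bar K$-points, all these points are separable. Finally, a $K$-isogeny $A_{n,K}\to A_K$ is surjective on the points of $p$-power order. ∎

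## 3. A lemma on projective curves.

The next lemma is a form of Green's $K_{p,1}$ theorem ([Gr], 3.c). We give a proof which is valid in every characteristic.

**3.1. Lemma:** *Let $\Gamma\subset\mathbb P^{r-1}$ be an integral non-degenerate curve over an algebraically closed field, with $\deg\Gamma\ge r\ge3$. Let $(\xi_{ij})$ be an alternating $r\times r$ matrix of linear forms in the coordinates $x_1,\dots,x_r$. Assume that all the quadrics*
$$x_i\xi_{jl}+x_j\xi_{li}+x_l\xi_{ij}$$
*vanish on $\Gamma$. Then there are constants $e_1,\dots,e_r$ such that $\xi_{ij}=e_jx_i-e_ix_j$.*

**Proof.** View $\mathbb P^{r-1}$ as the space of lines in a vector space $V$. The matrix is a linear map $\gamma:V\to\wedge^2V$, with $v\wedge\gamma(v)=0$ for $[v]\in\Gamma$. For a linear form $h\ne0$, let $\iota_h$ denote contraction with $h$. Then $T_h=\iota_h\circ\gamma$ is an endomorphism of $\ker h$, and
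$$\iota_h(v\wedge\gamma(v))=-v\wedge T_hv\qquad\text{for }v\in\ker h.\tag{2}$$
So each point of $\Gamma$ in the hyperplane $h=0$ is an eigenline of $T_h$.

Let $I$ be the variety of triples $(P,P',[h])$, where $P\neq P'$ are points of $\Gamma$ at which $h$ vanishes. It is a $\mathbb P^{r-3}$-bundle over an irreducible surface, hence is irreducible of dimension $r-1$. Let $I'\subset I$ be the closed subset where $P$ and $P'$ have the same eigenvalue. A general hyperplane meets $\Gamma$ in at least $r$ distinct points, which span it, while $T_h$ has at most $r-1$ eigenvalues. So $I'$ dominates the dual projective space, and $I'=I$. Consequently $T_h$ is a scalar for general $h$.

By (2) and continuity, $\iota_h(v\wedge\gamma(v))=0$ whenever $h(v)=0$. This means that $v\wedge\gamma(v)$ lies in $\wedge^3\langle v\rangle=0$, for every $v\in V$. The Koszul complex of $x_1,\dots,x_r$ is exact in degree $2<r$. Hence $\gamma(v)=v\wedge e$ for some $e\in V$. ∎

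## 4. Frobenius descent of the curve $\Gamma_Y$.

In this section $K$ is a function field in one variable over $k$. We prove the following.

**4.1. Theorem:** *Let $Y$ be a curve over $\bar K$, defined over $K$, of $p$-rank $r\ge 3$ and with $\deg\Gamma_Y\ge r$. Assume that all points of $p$-power order of its Jacobian are separable over $K$. Then $\Gamma_Y$ is defined over $k$.*

Let $F_0$ be the separable closure of $K$, and put $F_n=F_0^{p^n}$. Each $F_n$ is the separable closure of a function field in one variable, and $\bar K/F_n$ is purely inseparable. Moreover $\bigcap_nF_n=k$. We fix the basis $\omega_1,\dots,\omega_r$ of section 1.

**4.2. Definition:** Let $F$ be one of the fields $F_n$, and let $N\ge0$. A *model of level $N$ over $F$* consists of a field $F\subset E\subset\bar K(Y)$ with $E\otimes_F\bar K=\bar K(Y)$, and of elements $f_1,\dots,f_r\in E^\times$, such that:

(i) $df_i/f_i=\omega_i$ on $Y$;

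(ii) $p^N$ divides $v(f_i)$, for every normalized discrete valuation $v$ of $E/F$.

We do not require the regular projective curve with function field $E$ to be smooth over $F$. By (i), the $u_i$ lie in $E$. So, if there is a model over $F$, then $\Gamma_Y$ is defined over $F$.

Suppose that a model of level $N\ge1$ is given. Choose $t\in F\setminus F^p$, and put $x=u_2$. By 1.2 (i), $E$ is separable algebraic over $k(x,t)$, so $(x,t)$ is a $p$-basis of $E$. Let $\mathbf d$ be the differential of $E$ over $k$, and write
$$\frac{\mathbf df_i}{f_i}=w_i\frac{\mathbf dx}{x}+a_i\frac{\mathbf dt}{t},\qquad w_i,a_i\in E .$$
Then $\omega_i=w_i\,dx/x$. Define rational differentials on $Y$ by
$$\xi_{ij}=a_j\omega_i-a_i\omega_j .$$

**4.3. Lemma:** *Each $\xi_{ij}$ is an $F$-linear combination of $\omega_1,\dots,\omega_r$.*

**Proof.** Write $\xi=\xi_{ij}=z\,dx/x$, so that
$$\eta:=\frac{\mathbf df_i}{f_i}\wedge\frac{\mathbf df_j}{f_j}=z\,\frac{\mathbf dx}{x}\wedge\frac{\mathbf dt}{t}.$$

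We first show that all residues of $\xi$ vanish. Let $Y_0$ be the regular projective $F$-curve with function field $E$. It is obtained by base change from the generic fibre of a flat projective morphism $\mathcal Y\to U$. Here $\mathcal Y$ is a smooth $k$-surface, and $U$ is a smooth affine $k$-curve on which $\mathbf dt/t$ generates $\Omega^1_U$. The relative dualizing sheaf is $\Omega^2_{\mathcal Y}\otimes(\Omega^1_U)^{-1}$, and its formation commutes with base change.

Since $N\ge1$, each $f_i$ is locally on $Y_0$ the product of a unit and a $p$-th power. So $\eta$ is regular on $Y_0$. Hence $\xi$ is a global section of the dualizing sheaf of the integral curve $Y_0\otimes_F\bar K$, whose normalization is $Y$. By Rosenlicht's description of this sheaf ([Se-1], IV, 9; [Co], 5.2), the residues of $\xi$ add up to zero on each fibre of the normalization map. These fibres are single points, because $\bar K(Y)/E$ is purely inseparable. So all residues vanish.

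The Cartier operator lowers the order of a multiple pole, and replaces a residue by its $p$-th root. Therefore a high iterate of $c$ makes $\xi$ regular. For $n$ large we thus have
$$c^n(\xi)=\sum_l\lambda_l\,\omega_l,\qquad\lambda_l\in\bar K.\tag{3}$$
Put $q=p^n$, and expand
$$z=\sum_{0\le\alpha,\beta<q}z_{\alpha\beta}^{\,q}\,x^\alpha t^\beta,\qquad z_{\alpha\beta}\in E.$$
The $n$-th iterate of the Cartier operator of $\Omega^2_{E/k}$ sends $\eta$ to $z_{00}\,\mathbf dx/x\wedge\mathbf dt/t$. It also fixes $\eta$, which is a product of logarithmic forms. So $z=z_{00}$. On the curve $Y$, on the other hand, $t$ is a constant, and
$$c^n(\xi)=\sum_{0\le\beta<q}t^{\beta/q}\,z_{0\beta}\,\frac{dx}{x}.\tag{4}$$
The $t^{\beta/q}$ are linearly independent over $F$. Choose an $F$-linear map $\pi:\bar K\to F$ with $\pi(1)=1$, and $\pi(t^{\beta/q})=0$ for $0<\beta<q$. Extend it $E$-linearly to $E\otimes_F\bar K$, and apply it to the coefficients of $dx/x$ in (3) and (4). We obtain $\xi=z_{00}\,dx/x=\sum_l\pi(\lambda_l)\omega_l$. ∎

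**4.4. Proposition:** *If there is a model of level $N\ge1$ over $F$, then there is a model of level $N-1$ over $F^p$.*

**Proof.** The definition of the $\xi_{ij}$ gives $\omega_i\xi_{jl}+\omega_j\xi_{li}+\omega_l\xi_{ij}=0$. By 4.3, these are quadratic equations of $\Gamma_Y$ of the type considered in 3.1. So
$$\xi_{ij}=e_j\omega_i-e_i\omega_j$$
with $e_i\in\bar K$, and 4.3 shows that $e_i\in F$. Thus $(a_j-e_j)w_i=(a_i-e_i)w_j$. In other words, the forms
$$m_i=\frac{\mathbf df_i}{f_i}-e_i\frac{\mathbf dt}{t}=w_i\frac{\mathbf dx}{x}+(a_i-e_i)\frac{\mathbf dt}{t}$$
satisfy $m_i=u_im_1$. They are closed, because $e_i\in F$. Differentiating $m_2=xm_1$, we get $\mathbf dx\wedge m_1=0$. So every $m_i$ is a multiple of $\mathbf dx$. That is, $a_i=e_i$ lies in $F$.

Let $\partial=\partial/\partial t$ with respect to the $p$-basis $(x,t)$, and let $E'=E^p(x)$ be its kernel. Then $E=E'\otimes_{F^p}F$. The operator $t\partial-a_i$ on $E$ is the $E'$-linear extension of an $F^p$-linear endomorphism of $F$. Since it kills $f_i$, it also kills some $b_i\in F^\times$. Then $f_i'=f_i/b_i$ lies in $E'$.

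We have $E'\otimes_{F^p}\bar K=\bar K(Y)$, and $df'_i/f'_i=\omega_i$ on $Y$. A valuation of $E'/F^p$ extends to a valuation of $E/F$, with ramification index $1$ or $p$. So its value on $f_i'$ is divisible by $p^{N-1}$. ∎

**Proof of Theorem 4.1.** Let $N\ge1$. Let $P_i\in J[p](\bar K)$ correspond to $\omega_i$, and choose $Q_i$ with $p^{N-1}Q_i=P_i$. By hypothesis $Q_i\in J(F_0)$. As $Y$ has $F_0$-points, $Q_i$ is the class of an $F_0$-rational divisor $D_i$. Write $p^ND_i=\operatorname{div}f_i$ with $f_i\in F_0(Y)$. This is a model of level $N$ over $F_0$.

Applying 4.4 $N$ times, we obtain a model over $F_N$. So $\Gamma_Y$ is defined over every $F_N$, and its smallest field of definition is contained in $\bigcap_NF_N=k$. ∎

## 5. Complete families with constant positive $p$-rank.

The two constructions of this section show the limits of the main result. They are not used in its proof.

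**5.1. Proposition:** *For every $n\ge0$, there is a non-isotrivial complete family of smooth curves of genus $2p^n+1$ with constant $p$-rank $1$.*

**Proof.** Let $B\to\mathbb P^1$ be a non-isotrivial family of principally polarized supersingular abelian surfaces ([Mo-1], [Li-Oo]). Only finitely many fibres are polarized products. So there are only finitely many pairs $(s,E')$, where $E'\subset B_s$ is an elliptic curve on which the polarization has degree $1$.

For a prime $l\ne p$, the group scheme $B[l]$ is constant. If $l$ is large, we can choose $v\in B[l]$, non-zero and outside all the corresponding planes $E'[l]$. Let $E_0$ be an ordinary elliptic curve over $k$, and choose an isomorphism $\phi:v^\perp/\langle v\rangle\to E_0[l]$ which inverts the Weil pairing. The subgroup
$$M=\{(b,\phi(b)):b\in v^\perp\}\subset(B\times E_0)[l]$$
is maximal isotropic. It meets $B$ in $\langle v\rangle$, and $E_0$ trivially. So $A=(B\times E_0)/M$ has a principal polarization, which pulls back to $l$ times the product polarization. The family $A$ has constant $p$-rank $1$. It is not isotrivial, since its Hodge bundle has the same degree as that of $B$.

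An elliptic curve in $A_s$ is the image either of $E_0$ or of some $E'\subset B_s$. Its degree is $l$ in the first case, and $l\deg E'/\#(E'\cap\langle v\rangle)$ in the second. By the choice of $v$, this is never $1$. So each $A_s$ is indecomposable, and is the Jacobian of a smooth curve of genus $3$ [Oo-Ue]. The Torelli map is proper on curves of compact type, and injective on $\mathcal M_3$. We therefore obtain a complete curve in $\mathcal M_3$, and a smooth family over a finite cover of it.

For $n>0$, take the $\mathbb Z/p^n$-cover of this family, and apply (1) and 1.1. The new family is not isotrivial, since it dominates a non-isotrivial family of genus $3$. ∎

**5.2. Proposition:** *Assume that $p$ is odd. Let $C$ be a $k$-curve of genus $h\ge2$ and $p$-rank $r\ge1$. There is a non-isotrivial complete family of stable curves, of genus at most $4h-1$ and constant $p$-rank $r$, whose generic fibre is a smooth double cover of $C$.*

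**Proof.** Let $\mathcal L$ be a line bundle of degree $2h$ on $C$. A non-zero $s\in H^0(C,\mathcal L^2)$ defines a reduced double cover $Z_s\to C$. Its $p$-rank equals $r$ exactly when the $p$-linear operator $y\mapsto s^{(p-1)/2}y^p$ on $H^1(C,\mathcal L^{-1})$ is nilpotent.

This space has dimension $a=3h-1$. The nilpotent $p$-linear operators on it form an irreducible variety of dimension $a^2-a$: each is strictly triangular for some full flag, and the flag is unique for a general one. As $h^0(\mathcal L^2)=a+2$, the sections with nilpotent operator form a cone of dimension at least $2$. Let $s$ be a geometric generic point of a curve in the projectivized cone.

The curve $Z_s$ is irreducible, for otherwise its $p$-rank would be at least $2r$. It is unibranch, for otherwise a torus in its Picard scheme would make its $p$-rank exceed $r$. So all zeros of $s$ have odd order, and the normalization $X$ of $Z_s$ is branched at each of them. Thus $X$ has $p$-rank $r$ and genus at most $4h-1$.

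The branch locus of $X\to C$ is not defined over $k$. Since separable maps from a fixed curve onto $C$ are rigid, $X$ is not defined over $k$. The Jacobian of $X$ has that of $C$ as an isogeny factor. So its stable reductions have $p$-rank at least $r$, hence exactly $r$. ∎

Taking $C$ ordinary, we obtain non-isotrivial families with constant $p$-rank $r>g/4$, and with $r$ arbitrarily large.

## 6. Complete families of curves with a given pro-$p$ fundamental group.

Let $S$ be a complete irreducible $k$-variety with function field $K$. Let $\mathcal X\to S$ be a stable curve of genus $g\ge 2$, whose geometric generic fibre $X/\bar K$ is smooth. The family is *isotrivial* if its moduli map is constant, that is, if $X$ is defined over $k$.

**6.1. Theorem (Main Result):** *Assume that $\mathcal X\to S$ has constant $p$-rank $r\ge2$. Then there exist a curve $C$ over $k$, and a finite separable morphism $\varphi:X\to C_{\bar K}$, which induces an isomorphism $\pi_1^p(X)\simeq\pi_1^p(C)$.*

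We deduce this from the following statement about the covers of $X$.

**6.2. Proposition:** *Under the hypothesis of 6.1, let $Y\to X$ be a $p$-cover whose group has an element of order $p^2$. Then $\Gamma_Y$ is defined over $k$.*

**Proof.** Suppose first that $S$ is a curve. After replacing $S$ by a finite cover, $Y$ has a stable model over $S$. This model has constant $p$-rank, by 1.1. Apply 2.1 to its relative $\operatorname{Pic}^0$. Together with 1.2 (ii), this gives the hypotheses of 4.1, and hence the result.

In general, spread out $Y\to X$ and a basis of the logarithmic differentials of $Y$ over a dense open subset $U$ of a finite cover $S'$ of $S$. After shrinking $U$, the fibres $Y_s$ are smooth $p$-covers with the same group, and the differentials restrict to a basis on each of them. We may also assume that the curves $\Gamma_{Y_s}$ form a flat family. This gives a morphism from $U$ to the Hilbert scheme of $\mathbb P^{r_Y-1}$.

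Any two closed points of $U$ lie on an irreducible curve in $U$. Its closure in $S'$ is complete, so the first case applies to the normalization of this closure. Hence the morphism is constant on the curve. It is therefore constant on $U$. ∎

**Proof of Theorem 6.1.** Put $\Pi=\pi_1^p(X)$. Let $Y$ run through the $p$-covers of $X$ inside a fixed maximal pro-$p$ cover. Logarithmic differentials pull back to logarithmic differentials, so the fields $R_Y$ form a direct system. Let $\tilde R$ be their union. The covers considered in 6.2 are cofinal, because $\Pi$ is free. Hence $\tilde R$ has transcendence degree $1$ over $k$.

By 1.2 (ii), $\Pi$ acts faithfully on $\tilde R$, and the stabilizers of elements are open. So $\tilde R$ is Galois with group $\Pi$ over
$$R=\tilde R^{\,\Pi}\subset\bar K(X).$$
The field $R$ contains the ratio $x$ of two independent logarithmic differentials of $X$. Now $x$ is transcendental over $\bar K$, and $\tilde R$ is algebraic over $k(x)$. So $\tilde R$ and $\bar K$ are algebraically independent over $k$. As $k$ is algebraically closed, they are linearly disjoint. In particular,
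$$[R:k(x)]\le[\bar K(X):\bar K(x)]<\infty .$$
Thus $R$ is the function field of a $k$-curve $C$, and we obtain a finite morphism $\varphi:X\to C_{\bar K}$. It is separable, since $dx\ne0$ by 1.2 (i).

Let $H\subset\Pi$ be an open normal subgroup. Let $Y_H\to X$ be the corresponding $p$-cover, and let $C_H$ be the $k$-curve with function field $\tilde R^H$. We have a commutative square
$$\begin{array}{ccc}Y_H&\longrightarrow&C_{H,\bar K}\\ \downarrow&&\downarrow\\ X&\longrightarrow&C_{\bar K}\end{array}$$
in which both vertical maps are Galois with group $\Pi/H$, and the top map is equivariant. Since $Y_H\to X$ is étale, the ramification indices of $C_H\to C$ are at most $\deg\varphi$. This bound does not depend on $H$. So the inertia subgroups of $\Pi=\operatorname{Gal}(\tilde R/R)$ are finite. A free pro-$p$ group is torsion free, so they are trivial.

Hence all the covers $C_H\to C$ are étale, and $Y_H$ is the pull-back of $C_H$. We obtain a surjection $\pi_1^p(C)\to\Pi$, whose composite with $\varphi_*:\Pi\to\pi_1^p(C)$ is an automorphism of $\Pi$. The Jacobian of $C$ is an isogeny factor of that of $X$, so $r_C\le r$. A surjection from a free pro-$p$ group of rank at most $r$ onto one of rank $r$ is bijective. Therefore $\varphi_*$ is an isomorphism. ∎

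**6.3. Corollary:** *If $\mathcal X\to S$ is not isotrivial and has constant $p$-rank $r$, then $r\le g/2$. In particular, $\tilde r(g)\le g/2$, and $\tilde r(3)=1$ for every $p$.*

**Proof.** We may assume $r\ge2$. The morphism $\varphi$ of 6.1 is ramified, since the étale covers of $C_{\bar K}$ are defined over $k$. In particular it has degree at least $2$. The genus of $C$ is at least $r$, so the Riemann–Hurwitz formula gives $2g-2>2(2r-2)$. Thus $g\ge2r$. The value of $\tilde r(3)$ now follows from 5.1. ∎

**6.4. Corollary:** *Assume that $\mathcal X\to S$ has constant $p$-rank $r\ge 2$. Then the outer action of the absolute Galois group of $K$ on $\pi_1^p(X)$ has finite image. Moreover, the Jacobian of $X$ is isogenous to the product of a Jacobian defined over $k$ and an abelian variety of $p$-rank $0$.*

**Proof.** The morphism $\varphi$ is defined over a finite extension of $K$, and $r_C=r$. ∎

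**6.5. Remark:** Saïdi's theorem on complete families follows from 6.3, without the Torelli theorem for generalized Prym varieties used in [Sa]. Suppose that the family is not isotrivial. For a large prime $l$, the curve $X$ has a cyclic étale cover $Y$ of degree $l$ with $r_Y-r_X=g_Y-g$ ([Ra], 4.3.1). Then $r_Y\ge(l-1)(g-1)>g_Y/2$. By 6.3, the $p$-rank of $Y$ is not constant. Hence the fundamental group of the given family is not constant.
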